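# Improved Bounds on the Sum Capacity of Synchronous Binary CDMA Channels with Arbitrary Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the sum capacity of a CDMA channel with n binary users, binary signatures of length m, and i.i.d. additive noise of any distribution. For finite systems, we prove lower and upper bounds that agree to within o(m) as m and n/m grow, uniformly in the noise. For a fixed load β = n/m, we construct Hadamard signature matrices and prove a single-letter lower bound for every load and every noise law. This bound strictly exceeds the mutual information of random signatures, unless the latter is already one bit per user. It lies within (1/12 + o(1))β⁻⁴ nats per user of the capacity as β grows. In the same limit, random signatures lose at least (1/4 + o(1))β⁻² for noise of finite variance. Our upper bounds need no conjecture on the input distribution.

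## 1. Introduction

The sum capacity of a CDMA channel is the largest total rate obtainable by choosing both the input distributions and the signatures. With Gaussian inputs and noise, sequences meeting the Welch bound are optimal [3]. With binary inputs and binary signatures, the capacity is unknown. We first review the earlier work.

For random signatures and Gaussian noise, Tanaka [4] computed the large-system mutual information by the replica method. Korada and Macris [5] proved that his formula is an upper bound, and equality was established in [6], [7]. Barbier, Krzakala, Macris, Miolane and Zdeborová [8] extended the formula to non-Gaussian channels.

Alishahi, Marvasti, Aref and Pad [1] proved a family of lower bounds for all m, n and all noise densities, later extended to other alphabets in [2]. They also gave an upper bound, conditional on the optimality of uniform inputs. Their lower bounds estimate the average over random signatures, so in the limit they cannot exceed the formula of [8].

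Replica calculations predict better performance for real orthogonal signatures drawn from the Haar measure [9]–[11]. For Gaussian noise, predictions of this kind have been proved for matrices with an i.i.d. Gaussian factor [12], and for rotationally invariant matrices at high temperature [13]. These matrices are not binary. Moreover, non-Gaussian noise is not rotation invariant, so one cannot pass to binary entries by a change of basis.

Our main result, Theorem 3, attains a formula of this type with ±1 entries, at every load and for every noise law. We add rows in small batches and show that the new projections are conditionally Gaussian, in the spirit of [6]. The resulting differential equation is integrated using concavity, as in the Hamilton–Jacobi approach of [14], [15]. The matrices come from a randomized, iterated form of the block construction of [16].

Section 2 contains the preliminaries. Sections 3 and 4 give the lower and upper bounds for finite systems. Section 5 treats a fixed load, Section 6 compares the bounds, and Section 7 concludes. Theorem 3 is proved in the appendices.

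## 2. Preliminaries

### 2.1. The CDMA channel

The received vector is

$$Y=\frac1{\sqrt m}AX+(N_1,\dots,N_m)^T .$$

Here A ∈ {±1}^{m×n}, the inputs Xᵢ ∈ {±1} are independent, and the Nⱼ are i.i.d. copies of a real random variable N. We assume neither a density nor any moments for N. The sum capacity C(m,n,N) is the maximum of I(X;Y) over A and over product laws of X.

Logarithms are natural, so one bit is log 2. The letters Z, Z′ denote standard Gaussian variables or vectors, independent of everything else. We write B_ν for a Binomial(ν, 1/2) variable and h₂ for the binary entropy. Recall that H(B_ν) = ½ log(πeν/2) + O(1/ν).

### 2.2. Scalar channels

For an integer-valued variable T, put

$$\Phi(T)=I\Big(T;\ \frac{4T}{\sqrt m}+N\Big),\qquad J=\Phi\big(B_{\lceil n/4\rceil}\big).$$

The functional Φ is shift invariant and concave in the law of T. It does not decrease when an independent variable is added to T.

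For Gaussian inputs, put Ψ_N(τ) = I(Z; √τ Z + N). The chain rule gives, for τ, δ > 0,

$$\Psi_N(\tau+\delta)=\Psi_N(\tau)+\Psi_{N+\sqrt\tau Z'}(\delta),\qquad 0<\Psi_{N+\sqrt\tau Z'}(\delta)\le\tfrac12\log(1+\delta/\tau).\tag{1}$$

Hence on (0,∞) the function Ψ_N is either identically infinite, or finite, concave and strictly increasing.

Write mmse(U|D) = E|U − E[U|D]|². The function b ↦ I(U; √b U + Z | D) is concave, with derivative ½ mmse(U | D, √b U + Z) [17]. For a bounded non-constant scalar ξ, put I_ξ(ρ) = I(ξ; √ρ ξ + Z) and e_ξ = 2I′_ξ. By [18], −e′_ξ is the mean square of the posterior variance, which is at least e_ξ². Therefore

$$1/e_\xi(\rho)-\rho\quad\text{is nondecreasing.}\tag{2}$$

For a fair sign we write I_± and e_±.

**Lemma 1 (Continuity):**

(a) Let T, T′ take values in an interval of O(n) integers, with total variation distance O(n^{-1/3}). Then Φ(T) − Φ(T′) = O(n^{-1/3} log n).

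(b) For square-integrable V, V′ in ℝᵈ (compare [19]),

$$|h(V+\sqrt\delta Z)-h(V'+\sqrt\delta Z)|\le\big(d\,\mathbb E|V-V'|^2/\delta\big)^{1/2}.$$

(c) Let S ∈ ℝᵐ be an input whose coordinates have variance at most τ, and let p = P(|N| > λ). Replacing the noise N + √δ Z by N·1{|N| ≤ λ} + √δ Z changes the mutual information by at most m[h₂(p) + (p/2) log(1 + τ/δ)].

**Proof:** (a) Take a maximal coupling and condition on T − T′. By shift invariance and concavity, Φ(T) ≤ Φ(T′) + H(T − T′), and this entropy has the stated size.

(b) Let V_t = V + t(V′ − V), and let p_t be the density of V_t + √δ Z. Its entropy has derivative −E[(V′ − V)·∇log p_t(V_t + √δ Z)]. Apply Cauchy–Schwarz, noting that the Fisher information is at most d/δ.

(c) Let I₀ be the mutual information when the chips with |Nⱼ| > λ are erased at known positions. Revealing these positions adds at most m h₂(p), and each such chip carries at most ½ log(1 + τ/δ). So both quantities lie between I₀ − m h₂(p) and I₀ + (mp/2) log(1 + τ/δ). ∎

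## 3. A Lower Bound for the Sum Channel Capacity

In this section and the next, all implied constants are absolute. In particular, they do not depend on the noise.

**Theorem 1:** For all m ≥ 2, all n and every noise law,

$$C(m,n,N)\ \ge\ \min\{n\log2,\ mJ\}-O\big(m^2/n+m^{2/3}\log m\big).$$

As in [1], we average over a random matrix. The gain comes from applying Jensen's inequality only after conditioning on the transmitted and received vectors.

**Proof:** We may assume that n/m exceeds a large constant, since otherwise the claim is trivial. Let A and X be uniform, and put S = AX and χ = ∏Xᵢ. Let W(y|s) be the channel density with respect to a dominating product measure.

Put θ² = max{1, n^{2/3}/m}, and call s *typical* if Σsⱼ⁴ ≤ 4θ²mn². Let 𝓔 be the event that S is typical. Chebyshev's inequality gives P(𝓔ᶜ) = O(1/(θ⁴m)) = O(n^{-2/3}). Define

$$p_1=2^{1-n}\sum_{x':\ \prod x'_i=\chi}W(Y|Ax')\,1\{Ax'\text{ typical}\}.$$

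Conditioning on χ and on the indicator of 𝓔, and using x log x ≥ −1, we get

$$I(X;Y|A)\ge\mathbb E\big[1_{\mathcal E}\log\big(W(Y|S)/p_1\big)\big]-1.\tag{3}$$

Let b_k be the law of a sum of k fair signs. By Stirling's formula, uniformly on its support,

$$\log b_k(x)=-\tfrac12\log(\pi k/2)-x^2/(2k)+O(1/k+x^4/k^3).\tag{4}$$

Suppose that x′ differs from X in k places, with k even. Given X and S = s, the vector s′ = Ax′ satisfies s′ ≡ s (mod 4). Its law is L_k(s,s′) ∏ⱼ 2b_n(s′ⱼ), where

$$L_k(s,s')=\prod_{j=1}^m\frac{b_k\big((s_j-s'_j)/2\big)\,b_{n-k}\big((s_j+s'_j)/2\big)}{2\,b_n(s_j)\,b_n(s'_j)} .$$

Note that 2b_n is the law of Sⱼ given its class modulo 4. Typical vectors satisfy Σsⱼ² ≤ 2θmn, and θ²m ≤ n. Put ε = (m/n)³, and give each even k the weight $\binom nk2^{1-n}$. There are three ranges.

- *min(k, n−k) ≥ n/4.* For typical s, s′, (4) gives log L_k ≤ O(θm|1 − 2k/n| + 1). The weighted sum of these bounds on L_k is at most exp O(θ²m²/n + 1), by Hoeffding's lemma.
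- *εn ≤ min(k, n−k) < n/4.* Using b_k ≤ k^{-1/2}, we get L_k ≤ e^{O(θm)} ε^{-m/2} for typical s, s′. The total weight is at most 4e^{-n/8}. Since θm ≤ √(mn) and n/m is large, the weighted sum is O(1).
- *min(k, n−k) < εn.* The total weight is at most 2^{2−n} e^{n h₂(ε)}, and n h₂(ε) = O(m²/n). Also E[W(Y|Ax′)/W(Y|S)] ≤ 1.

Let iⱼ be the information density of (Sⱼ, Yⱼ) given Sⱼ mod 4, and let Σ be the sum of the iⱼ. For some r = O(θ²m²/n + 1), the three estimates give, on 𝓔,

$$\frac{\mathbb E[p_1\mid X,S,Y]}{W(Y|S)}\le e^{r}\big(e^{-\Sigma}+2^{-n}\Gamma\big),\qquad \Gamma\ge0,\quad \mathbb E\Gamma\le1 .$$

The right side is at most (1 + Γ) exp(r − min{Σ, n log 2}). Jensen's inequality and (3) now yield

$$C(m,n,N)\ge\mathbb E\big[1_{\mathcal E}\min\{\Sigma,n\log 2\}\big]-r-2 .$$

The iⱼ are i.i.d. They satisfy iⱼ ≤ −log(2b_n(Sⱼ)) and P(iⱼ < −x) ≤ e^{-x}, so E iⱼ² = O(log² n). By Cauchy–Schwarz, removing 1_𝓔 costs O(m n^{-1/3} log n).

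Next we replace Σ by its mean. If n ≤ m³, this costs O(√m log m) by the variance bound. If n > m³, it costs at most E(Σ − n log 2)₊ ≤ EΣ²/n = O(1).

Finally, by (4), the law of ⌊B_n/2⌋ given either parity of B_n is within O(n^{-1/3}) in total variation of a translate of B_{⌈n/4⌉}. Lemma 1(a) gives E iⱼ = J + O(n^{-1/3} log n). Since n ≥ m, all errors have the stated size. ∎

## 4. An Upper Bound for the Sum Channel Capacity

The conjectured bound of [1] allows each chip the information I(B_n; 2B_n/√m + N). However, the single bit ∏Xᵢ determines every coordinate of AX modulo 4. The effective lattice is therefore twice as coarse, which leads to J.

**Theorem 2:** For all m, all n ≥ 2 and every noise law,

$$C(m,n,N)\le\min\big\{n\log2,\ \ mJ+\log 2+O(mn^{-1/3}\log n)\big\}.$$

**Proof:** Fix A and any product input law. Let Kⱼ count the indices i with AⱼᵢXᵢ = 1, and put Tⱼ = ⌊Kⱼ/2⌋. Given χ = ∏Xᵢ, the coordinate (AX)ⱼ is 4Tⱼ plus a constant. Since the channel is memoryless and Φ is concave,

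$$I(X;Y)\le\log2+I(X;Y|\chi)\le\log 2+\sum_j\Phi(T_j).$$

Let ν = ⌈n/4⌉. As Var(Kⱼ/2) ≤ ν/4, there is an integer ν₁ ≥ 0 with |Var(Kⱼ/2) + ν₁/4 − ν/4| ≤ 1/4.

We use the L¹ Berry–Esseen theorem [20]: a sum of independent variables, each within 1 of its mean, is at L¹-Wasserstein distance O(1) from the Gaussian with the same mean and variance. Hence Tⱼ + B_{ν₁} can be coupled with an integer translate of B_ν at expected distance O(1).

Add an independent B_{ν₂} to both, with ν₂ = ⌈n^{2/3}⌉. A unit shift moves the law of B_{ν₂} by O(n^{-1/3}) in total variation. By Lemma 1(a),

$$\Phi(T_j)\le\Phi(T_j+B_{\nu_1}+B_{\nu_2})\le\Phi(B_{\nu+\nu_2})+O(n^{-1/3}\log n).$$

By the chain rule and data processing, Φ(B_{ν+ν₂}) − J ≤ H(B_{ν+ν₂}) − H(B_ν) = O(n^{-1/3}). ∎

**Corollary 1:** As m → ∞ and n/m → ∞, uniformly over all noise laws,

$$C(m,n,N)=\min\{n\log2,\ mJ\}+o(m).$$

**Example 1 (The noiseless channel):** Here J = H(B_{⌈n/4⌉}), so in this limit

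$$C(m,n,0)=\min\Big\{n\log 2,\ \frac m2\log\frac{\pi en}{8}\Big\}+o(m).$$

The lower bound (2) of [1] is at most (m/2) log(πn/4) + o(m), as the central terms of its sum show. The per-chip upper bound of [1] gives (m/2) log(πen/2) + o(m). When interference limits the rate, these are off by about 0.22m bits and m bits, respectively.

## 5. Asymptotic Analysis

We now fix the noise and let m, n → ∞ with n/m → β ∈ (0,∞). The term m²/n in Theorem 1 then matters, and we need better signatures.

### 5.1. Lower Bound for the Sum Channel Capacity in the Limit

For 0 < κ ≤ 1, define

$$R_\kappa(v)=\sup_{\rho\ge0}\Big[I_\pm(\rho)-\frac{\log(1+\kappa\rho v)}{2\kappa}\Big],\qquad 
c_\kappa(\beta,N)=\min_{0\le v\le1}\Big[R_\kappa(v)+\frac{\Psi_N(\beta v)}{\beta}\Big].$$

Define R₀ and c₀ in the same way, with ρv/2 as the subtracted term. The minimum exists by lower semicontinuity. Both functions are nondecreasing in κ, and v = 0 shows that c_κ ≤ log 2. Put

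$$c_*(\beta,N)=c_{\min\{1,\beta\}}(\beta,N).$$

**Theorem 3 (A general lower bound):** For every β > 0 and every noise law,

$$\liminf\frac1nC(m,n,N)\ \ge\ c_*(\beta,N).$$

The proof is given in Appendices A–C. As a prediction for real Haar matrices, the formula goes back to [9], [10].

**Example 2 (Gaussian noise):** Here Ψ_N(τ) = ½ log(1 + τ/σ²), and c₀ is Tanaka's formula. For β ≤ 1, taking ρ = 1/σ² shows that c_* reaches the single-user capacity I_±(1/σ²).

### 5.2. Upper Bound for the Sum Channel Capacity in the Limit

The next bound is (11) of [1], now without the conjecture and without symmetry of the noise.

**Theorem 4:** For every β > 0 and every noise law,

$$\limsup\frac1nC(m,n,N)\le\bar c(\beta,N):=\min\{\log2,\ \Psi_N(\beta)/\beta\}.$$

**Proof:** Put N_δ = N + √δ Z. For any input S in ℝᵈ, with noise added coordinatewise,

$$I(S;S+N)\le I(S,Z;S+N_\delta)=I(S;S+N_\delta)+d\,\Psi_N(\delta).\tag{5}$$

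After centering, 4B_{⌈n/4⌉}/√m tends to √β Z′ in the L²-Wasserstein distance. By (5), Lemma 1(b), (c) and (1),

$$\limsup J\le\Psi_{N_\delta}(\beta)+\Psi_N(\delta)=\Psi_N(\beta+\delta).$$

Let δ → 0 and apply Theorem 2. ∎

## 6. Comparison with Random Signatures

We use the following case of [8, Theorem 1]. If A and X are uniform, and N is a bounded variable plus an independent nondegenerate Gaussian, then I(X;Y|A)/n → c₀(β,N).

**Theorem 5:**

(a) For every noise law and uniform A and X, limsup I(X;Y|A)/n ≤ c₀. In particular, the normalized lower bounds of [1] are asymptotically at most c₀.

(b) For every β and every noise law, c_* > c₀ unless c₀ = log 2.

(c) As β → ∞, uniformly in the noise, $c_*\ge\bar c-(\tfrac1{12}+o(1))\beta^{-4}$.

(d) As β → ∞, for fixed noise of finite variance, $c_0\le\bar c-(\tfrac14+o(1))\beta^{-2}$.

**Proof:** (a) For v > 0, the cited theorem, Lemma 1(c), (5) and (1) bound the upper limit by R₀(v) + Ψ_N(βv + δ)/β. Let δ → 0. The case v = 0 is the trivial bound log 2.

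For the other parts we need an expansion. From e_±(ρ) = 1 − E tanh(ρ + √ρ Z) = 1 − ρ + ρ² − (5/3)ρ³ + O(ρ⁴), we get

$$g(\rho):=\tfrac12\log(1+\rho)-I_\pm(\rho)=\rho^4/12+O(\rho^5).$$

By (2), g is nondecreasing. Consequently, as u ↓ 0,

$$R_1(e^{-u})=\sup_\rho\Big[\frac12\log\frac{1+\rho}{1+\rho e^{-u}}-g(\rho)\Big]=\frac{1+o(1)}4\Big(\frac{3u}2\Big)^{4/3}.\tag{6}$$

Indeed, the first term is at most u/2, so only ρ → 0 matters, and there it equals (1 + o(1))ρu/2.

(b) We may assume c_* < log 2. Then Ψ_N is finite, and a minimizer v for c_* is positive. By (6), R_κ has zero slope at v = 1, while Ψ_N has positive left derivative at β. Hence v < 1. For such v, the supremum defining R₀(v) is attained at some ρ > 0. Since log(1 + x) < x for x > 0, we get R_κ(v) > R₀(v).

(c) We may assume that Ψ_N is finite. Put v = e^{-u}. By (1), the function minimized in c₁ is at least

$$\Psi_N(\beta)/\beta+\big[R_1(e^{-u})-u/(2\beta)\big].$$

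Given ε > 0, choose u₀ small. For u = 2x³/3 ≤ u₀, (6) bounds the bracket below by

$$(1-\varepsilon)\frac{x^4}4-\frac{x^3}{3\beta}\ge-\frac{1}{12(1-\varepsilon)^3\beta^4}.$$

For u₀ ≤ u ≤ 2βR₁(e^{-u₀}), the bracket is nonnegative. For larger u, v is exponentially small in β, and the choice ρ = v^{-1/2} gives R₁(v) ≥ log 2 − O(√v).

(d) For large β we have $\bar c=\Psi_N(\beta)/\beta$. Take v = 1 − 1/β. Then R₀(v) ≤ (v − 1 − log v)/2 = (1 + o(1))/(4β²). Gaussian noise is the worst of a given variance, so (1) gives Ψ_N(β) − Ψ_N(β − 1) ≥ (1 + o(1))/(2β). Combine the two estimates. ∎

## 7. Conclusion

For heavily loaded systems, we have determined the sum capacity to within o(m) for all noise laws at once. At a fixed load, Hadamard signatures strictly improve on random ones whenever random signatures give less than one bit per user. For large loads, they reduce the gap to the upper bound from order β⁻² to order β⁻⁴.

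We have not determined the exact capacity at a fixed load. Deciding whether it equals c_* for all β ≥ 1 would require a sharper converse than Theorem 4.

## Appendix A

**Proof of Theorem 3.** We deduce the theorem from the following statement, which is proved in Appendix B. Boldface letters denote vectors of i.i.d. copies.

**Proposition 1:** Let ξ and η be bounded and non-constant. Let δ > 0, 0 < a ≤ 1 and b_* ≥ 0. Put ζ = η + √δ Z, ψ = Ψ_ζ, and

$$P(\rho,v)=I_\xi(\rho)-\tfrac12\log(1+\rho v)+a\psi(v)+\tfrac{1-a}2\log(1+b_*v).$$

There are ρ, v > 0 with e_ξ(ρ) = v/(1 + ρv) and ∂_vP(ρ,v) = 0 for which the following holds. As ℓ → ∞, there are orthogonal matrices of order L ∼ ℓ with entries ±L^{-1/2}, whose rows split into a part B with aL + o(L) rows and a remainder B^⊥, such that

$$\liminf\frac1L\,I\big(\boldsymbol\xi;\ B\boldsymbol\xi+\boldsymbol\zeta,\ \sqrt{b_*}B^\perp\boldsymbol\xi+Z'\big)\ge P(\rho,v).$$

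*Reduction of the noise.* Replace N by N + √δ Z′ + √δ Z, which cannot increase the capacity. Then truncate N + √δ Z′ at a level so high that the error in Lemma 1(c) tends to zero with δ. The resulting noises converge to N in law.

Mutual information is weakly lower semicontinuous, R_κ is lower semicontinuous, and v ranges over a compact set. So c_* is lower semicontinuous in the noise law. We may therefore assume that N = N₀ + √δ Z with N₀ bounded and non-constant.

*Adjustment of sizes.* It suffices to find a matrix with (1 + o(1))m rows, (1 + o(1))n columns, and entries of common modulus (1 + o(1))/√m. Adding or deleting a user or a chip changes the information by O(1). Rescaling changes it by o(n), by Lemma 1(b).

We also note a consequence of (2). For κ ≤ 1, the function 1/e_±(ρ) − κρ is nondecreasing and equals 1 at zero. Hence, for v > 0,

$$e_\pm(\rho)=\frac v{1+\kappa\rho v}\quad\Longrightarrow\quad v\le1\ \text{ and }\rho\text{ attains }R_\kappa(v).\tag{A1}$$

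*The case β > 1.* Apply Proposition 1 with ξ a fair sign, ζ = N/√β, a = 1/β, b_* = 0 and ℓ = n. Use √β B as the normalized signature matrix. Then ψ(v) = Ψ_N(βv), and (A1) gives

$$P(\rho,v)=R_1(v)+\Psi_N(\beta v)/\beta\ge c_* .$$

*The case β ≤ 1.* Here the users and the noise exchange roles. Take ξ = N₀, η a fair sign, a = β, b_* = 1/δ and ℓ = m. Use Bᵀ as the normalized signature matrix, so that Y = BᵀX + **ξ** + √δ Z.

The pair (BY, B^⊥Y/√δ) is exactly the observation in Proposition 1. Expanding I(X,**ξ**;Y) in both orders gives

$$L^{-1}I(X;Y)\ge P(\rho,v)+\beta I_\pm(1/\delta)-I_\xi(1/\delta)-o(1).$$

Put ρ′ = 1/(δ + v) and τ = 1/ρ − δ. We have ψ(v) = I_±(ρ′) − I_±(1/δ) + ½ log(1 + v/δ). The main term on the right therefore equals

$$\Big[I_\xi(\rho)-I_\xi(1/\delta)-\tfrac12\log(\rho\delta)\Big]+\beta I_\pm(\rho')-\tfrac12\log(1+\rho'\tau).$$

Here 1 + ρ′τ > 0, and ∂_vP = 0 reads βe_±(ρ′) = τ/(1 + ρ′τ). Thus τ > 0, and the bracket equals h(N + √τ Z′) − h(N) = Ψ_N(τ).

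Apply (A1) with κ = β to the pair (ρ′, τ/β). The whole expression is then Ψ_N(τ) + βR_β(τ/β), which is at least βc_*. ∎

## Appendix B

**Proof of Proposition 1.** We may assume Eξ = 0. All Hadamard matrices below are normalized to be orthogonal.

*The construction.* Let k be a power of two that tends to infinity so slowly that $k^{k^3}\le\log\ell$. Paley's construction gives Hadamard matrices of order p + 1 for primes p ≡ 3 (mod 4). By the prime number theorem for this progression, there is a Hadamard order M with $L=Mk^{k^3}\sim\ell$.

There are k³ stages, numbered from 0. At the start of stage s, the L coordinates are split into blocks of size Mkˢ. Each block carries d_s *free* rows, which are supported on that block and have constant modulus there. Initially these are the d₀ = M rows of a Hadamard matrix. Stage s has three steps.

1. Independently in each block, put the free rows in uniformly random order and give them independent random signs.
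2. Merge the blocks in groups of k. For each i, combine the i-th rows of the k blocks by a k×k Hadamard matrix whose first row is constant. We call this operation a *gate*. For i ≤ ⌊d_s/k⌋, the first output of the gate is *tapped*. All other outputs are the free rows of the merged block.
3. For each such i, take the i-th tapped rows of all merged blocks, in an independent uniformly random order, and combine them by a Hadamard matrix. The outputs are *finished* rows.

The finished and free rows always form an orthonormal basis. Finished rows have entries ±L^{-1/2}, and so do the free rows after the last stage. Also d_s ≥ M ≥ L/log ℓ.

Let α_sL be the number of rows finished before stage s. Each stage finishes a fraction between 1/(2k²) and 1/k² of the free rows. So the steps α_{s+1} − α_s tend to zero, and the last α_s tends to 1.

The randomness 𝒜 of the construction is known to the receiver. Conditioning on it is implicit from now on.

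*The interpolation.* Let Yˢ consist of the rows finished before stage s, applied to **ξ**, plus i.i.d. copies of ζ. Let U consist of the free rows at the start of stage s, applied to **ξ**. Define

$$F_s(b)=L^{-1}I(\boldsymbol\xi;\ Y^s,\ \sqrt b\,U+Z).$$

Stage s maps U orthogonally to (V, U′), where V holds the r = (α_{s+1} − α_s)L tapped values. Put D⁻ = (Yˢ, √b U′ + Z) and S = √b V + Z′. Then

$$LF_s(b)=I(\boldsymbol\xi;D^-,S),\qquad LF_{s+1}(b)=I(\boldsymbol\xi;D^-,QV+\boldsymbol\zeta),\tag{B1}$$

where Q is the orthogonal matrix of step 3. Both quantities are within O(r) of I(**ξ**;D⁻).

Interpolate F_s linearly in α_s, and extend it as a constant after the last stage. These functions are equi-Lipschitz on compact subsets of [0,1] × [0,∞). Let F be any subsequential limit. It is concave and nondecreasing in b, with

$$F(0,b)=I_\xi(b),\qquad \partial_bF\le(1-\alpha)\operatorname{Var}(\xi)/2 .$$

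It suffices to show that F(a,b_*) ≥ P(ρ,v), with (ρ,v) independent of the subsequence. We then take for B the rows finished before a stage s with α_s → a, in a realization of 𝒜 that is at least as good as the average. The key fact is the following.

**Lemma 2:** Let 0 < α < 1 and b > 0, and suppose that F(α,·) is differentiable at b. Then F(·,b) is differentiable at α, and for some v ≥ 0,

$$\partial_bF=\frac{(1-\alpha)v}{2(1+bv)},\qquad\partial_\alpha F=\psi(v)-\tfrac12\log(1+bv).$$

The proof is given in Appendix C.

*Integration.* Let w = Var ξ + 1. For 0 ≤ α ≤ a, define

$$K(\alpha,b)=\max_{0\le v\le w}\Big[(a-\alpha)\psi(v)+\tfrac{1-a}2\log(1+b_*v)-\tfrac{1-\alpha}2\log(1+bv)\Big].$$

We claim that the maximizer is unique for α < a. By de Bruijn's identity, φ = 2ψ′ is the Fisher information of the density p_v of η + √(δ+v) Z. It satisfies φ ≤ 1/δ and φ′ = −E[((log p_v)″)²] (see [22]). Since p_v is not Gaussian, φ′ < −φ². The function φ_* = b_*/(1 + b_*v) satisfies φ_*′ = −φ_*². Therefore the average

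$$\bar\varphi=\frac{(a-\alpha)\varphi+(1-a)\varphi_*}{1-\alpha}$$

satisfies $\bar\varphi'<-\bar\varphi^2$, so $1/\bar\varphi(v)-v$ is strictly increasing. The derivative of the bracket has the sign of $\bar\varphi(v)-b/(1+bv)$, and the claim follows.

Thus K is differentiable for α < a, with derivatives given by the envelope theorem. At b = 0 the maximizer is w. For b ≥ b₁ := max{1/δ, b_*}, the maximizer is 0 and K = 0.

Consider the Lipschitz function

$$\Theta(\alpha)=\min_{0\le b\le b_1}\big[F(\alpha,b)+K(\alpha,b)\big].$$

Let α < a, and let b be a minimizer. It also minimizes over [0,∞), because F is nondecreasing and K vanishes beyond b₁. It is positive, because the right derivative of F + K at 0 is at most (1 − α)(Var ξ − w)/2 < 0.

At this interior minimum, the right derivative of F(α,·) is at least −∂_bK, and the left derivative is at most −∂_bK. Concavity forces equality. So F(α,·) is differentiable at b, and for α > 0 the number v in Lemma 2 is the maximizer in K.

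Lemma 2 now gives ∂_α(F + K) = 0 at (α,b). Since Θ ≤ (F + K)(·,b) with equality at α, we have Θ′(α) = 0 whenever this derivative exists. Hence

$$\Theta(0)=\Theta(a)\le F(a,b_*)+K(a,b_*)=F(a,b_*).$$

Let ρ > 0 be a minimizer at α = 0, and let v be the corresponding maximizer. These do not depend on the subsequence, and Θ(0) = P(ρ,v). Stationarity in ρ gives e_ξ(ρ) = v/(1 + ρv). By (2), 0 < v ≤ Var ξ < w. Thus v is interior, and ∂_vP = 0. ∎

## Appendix C

We first show that an almost constant posterior variance forces an almost Gaussian prior. This is a stable form of the classical characterization of the Gaussian law by linear regression. We write W₂ for the L²-Wasserstein distance.

**Lemma 3:** Let b > 0. Consider a sequence of real variables V with bounded fourth moments, and data D, such that

$$\mathbb E\big|\operatorname{Var}(V\mid D,\sqrt bV+Z)-u\big|\to0 .$$

Then bu < 1. With v = u/(1 − bu), the expected squared W₂ distance between the centered conditional law of V given D and 𝒩(0,v) tends to zero.

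**Proof:** For a law ν of V, let ω(ν) = E|Var(V | √b V + Z) − u|. The laws with fourth moment at most λ form a W₂-compact set. On this set ω is lower semicontinuous by Fatou's lemma, since the output density p and the posterior moments converge pointwise along convergent sequences.

We have (log p)″(y) = b Var(V|y) − 1. If ω(ν) = 0, this is the constant bu − 1. Then bu < 1, and p is Gaussian with variance 1 + bv. Dividing characteristic functions shows that ν is Gaussian with variance v. By compactness, small ω(ν) implies that the centered ν is close to 𝒩(0,v).

Apply this to the conditional law given D. Its fourth moment is at most λ outside an event of probability O(1/λ). The squared distances are bounded in L², so convergence in probability gives convergence in mean. ∎

**Proof of Lemma 2.** Put u = 2∂_bF(α,b)/(1 − α). Take any subsequence and any stages s with α_s → α. We show that bu < 1 and that, with v = u/(1 − bu),

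$$\frac{F_{s+1}(b)-F_s(b)}{\alpha_{s+1}-\alpha_s}\to\psi(v)-\tfrac12\log(1+bv).\tag{C1}$$

This suffices. It implies that for each ε > 0, all these quotients with α_s in some fixed neighborhood of α are eventually within ε of the limit. Summing them gives the derivative in α.

Write d = d_s, and let U_t ∈ ℝᵈ be the part of U in block t. All coordinates of U and V have bounded fourth moments. Fix 0 < γ < min{δ, 1/b}, and put Ṽ = V + √γ Z with fresh noise. Define

$$D^+=(D^-,S,\tilde V),\qquad D=(D^-,S_j,\tilde V_{\mathcal I}),$$

where j ≤ r and 𝓘 is either empty or {1,…,j−1}. All estimates below are uniform in j, 𝓘 and t.

*Step 1: Mean errors.* As functions of b, both L⁻¹I(**ξ**;D⁻) and L⁻¹I(**ξ**;D⁺) are concave and converge to F(α,·). So the limit points of their derivatives lie between the one-sided derivatives of F(α,·).

For Δ > 0, let u_Δ be 2/(1 − α) times the right derivative of F(α,·) at b + Δ. Then u_Δ → u as Δ ↓ 0.

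The law of the construction up to the tapped rows of stage s is invariant under block permutations that map groups to groups. This uses the random orders in step 3 and the symmetry of a tapped row in its k inputs. So under D⁻ or D⁺, all blocks have the same mean error. Since r = o(L), we obtain

$$\operatorname{mmse}(U_t|D)\le\operatorname{mmse}(U_t|D^-)=d(u+o(1)),\tag{C2}$$

$$\operatorname{mmse}(U_t\mid D^+,\sqrt\Delta\,U+Z')\ge d(u_\Delta-o(1)).\tag{C3}$$

*Step 2: Concentration.* Let S′ = √Δ U_t + Z′. After rescaling, each of D and (D,S′) has the form y = Γx + Z. Here x = (**ξ**,**η**) has independent bounded coordinates, the dimensions are O(L), and Γ is a function of 𝒜 with ‖Γ‖ = O(1). We claim that −log p(y|𝒜) is within o(d) of its mean in L¹.

Given 𝒜, this variable equals |y|²/2 − Λ(y) plus a constant, where Λ is convex and ∇Λ(y) = E[Γx|y] has norm O(√L). For a convex function f of independent bounded or standard Gaussian variables, Var f = O(E|∇f|²) [21, Theorems 3.17 and 3.20]. Applying this to both terms shows that the conditional variance is O(L).

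The conditional mean is a differential entropy. Changing one sign in 𝒜, or transposing two entries of one ordering, alters $O(k^{2k^3})=O(\log^2L)$ rows of Γ. The entropy of one coordinate of y given any others lies between two constants. So the conditional mean changes by O(log² L). Exposing the O(k³L) random choices one at a time, the martingale bound gives variance O(L log⁵ L) = o(d²). This proves the claim.

Let e_t = U_t − E[U_t|D]. Let p be the conditional density of S′ given D, and let q be the Gaussian density with mean √Δ E[U_t|D] and identity covariance. Concavity in Δ gives I(U_t;S′|D) ≥ (Δ/2) mmse(U_t|D,S′). By the claim and (C3), up to errors o(d) in L¹,

$$-\log p(S')=h(S'|D)\ge\tfrac d2\log(2\pi e)+\tfrac\Delta2\,d\,u_\Delta,$$

$$-\log q(S')=\tfrac d2\log(2\pi e)+\tfrac\Delta2|e_t|^2 .$$

Since E(log(q/p))₊ ≤ E(q/p) = 1, it follows that E(u_Δ − |e_t|²/d)₊ → 0. Combining this with (C2) and letting Δ ↓ 0 gives

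$$\mathbb E\big|\,|e_t|^2/d-u\,\big|\to0.\tag{C4}$$

*Step 3: The variance of a tapped value.* Let Σ be the conditional covariance, given D, of the kd coordinates of U in the group that produces Vⱼ. By (C4), the normalized trace of each diagonal block of Σ tends to u in L¹.

An extra observation of these coordinates at signal-to-noise ratio Δ lowers the error, by linear estimation alone, by at least

$$\operatorname{tr}\big[\Delta\Sigma^2(I+\Delta\Sigma)^{-1}\big]\ge\|\Sigma\|-1/\Delta .$$

By (C2) and (C3), and then letting Δ ↓ 0, we get E‖Σ‖ = o(kd).

Now condition on the earlier stages and on the signed inputs of all *other* tapped gates of stage s. In D, all outputs of the remaining gates, including the gate of Vⱼ, are observed at ratio b. This is equivalent to observing each of their input rows at ratio b. That description does not depend on how these rows are signed or assigned to gates.

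Hence, given these observations, Σ is fixed and the inputs of our gate are still random. Their indices i₁,…,i_k are independent, each uniform among the d − ⌊d/k⌋ + 1 remaining rows of its block. Their signs σ_t are independent and fair. We have

$$\operatorname{Var}(V_j|D)=\frac1k\sum_t\Sigma_{i_ti_t}+\frac1k\sum_{t\ne t'}\sigma_t\sigma_{t'}\Sigma_{i_ti_{t'}} .$$

The diagonal entries of Σ have bounded second moments. So the first term is within O(k^{-1/2}) of its conditional mean in L¹. By Cauchy–Schwarz, restoring the excluded rows changes that mean by O(k^{-1/2}) in L¹. The first term therefore tends to u.

The second term has conditional second moment at most 8‖Σ‖ tr Σ/(kd)². By Cauchy–Schwarz it tends to zero in L¹. Thus E|Var(Vⱼ|D) − u| → 0.

*Step 4: Joint Gaussianity.* Apply Lemma 3, with Sⱼ as the Gaussian observation, for both choices of 𝓘. It shows that bu < 1. It also shows that Vⱼ is asymptotically Gaussian with variance v, both given D⁻ and given (D⁻, Ṽ₁,…,Ṽ_{j−1}). The two mean errors have the same limit, so the two conditional means differ by o(1) in L².

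Let Gⱼ be the 𝒩(0, v + γ) quantile transform of Ṽⱼ under its conditional law given (D⁻, Ṽ₁,…,Ṽ_{j−1}). The Gⱼ are i.i.d. and independent of D⁻ and 𝒜. The quantile coupling is optimal for W₂, so

$$\mathbb E\big|\tilde V-\mathbb E[V|D^-]-G\big|^2=o(r).$$

*Step 5: The increment.* Given D⁻, the vector QV + **ζ** has the law of QṼ + **η** + √(δ−γ) Z′. By Lemma 1(b), applied conditionally, we may replace Ṽ by E[V|D⁻] + G at a cost of o(r) in entropy. Since G is rotation invariant,

$$I(\boldsymbol\xi;QV+\boldsymbol\zeta\mid D^-)=r\big[h(\eta+\sqrt{\delta+v}\,Z)-h(\zeta)\big]+o(r)=r\psi(v)+o(r).$$

The same argument, with Gaussian noise of variance 1/b, gives I(**ξ**;S|D⁻) = (r/2) log(1 + bv) + o(r). Subtracting and using (B1) proves (C1). ∎
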